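\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\dX}{{\partial X}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\COq}{\rC(\overline{\Omega})}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
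\newtheorem{stepi}{Step}
\theoremstyle{remark}
\newtheorem{sett}[thm]{Abstract Setting}
\newtheorem{masu}[thm]{Assumptions}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Wentzell boundary conditions without relative boundedness]{Wentzell boundary conditions and the Dirichlet-to-Neumann operator without relative boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binz and Engel proved that an operator with abstract Wentzell boundary conditions generates an analytic semigroup if and only if its Dirichlet realization is sectorial and its Dirichlet-to-Neumann operator generates an analytic semigroup. They assume that the feedback operator is relatively bounded with bound $0$, which fails already for the Laplacian at a re-entrant corner. We prove the equivalence, with the same angle, under a weaker condition that characterizes the asymptotic decoupling of boundary and interior. We verify this condition for real elliptic operators in divergence form with bounded measurable coefficients on every bounded Lipschitz domain, and more generally on every bounded uniform domain with Ahlfors regular boundary. On such domains the Wentzell operator and the Dirichlet-to-Neumann operator generate compact analytic semigroups on the spaces of continuous functions. The angle is $\frac\pi2$ if the principal part is symmetric.
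\end{abstract}
\maketitle

\section{Introduction}

Analyticity on $\COq$ of a semigroup with Wentzell boundary conditions is closely tied to analyticity of the Dirichlet-to-Neumann semigroup on $\rC(\partial\Omega)$. For smooth domains these questions are treated in \cite{Esc94}, \cite{Eng03}, \cite{EF05}, \cite{Bin21}. Binz and Engel \cite[Thm.~3.1]{BE19} turned the link between them into an abstract equivalence. We weaken the central hypothesis of their theorem so far that it applies without any smoothness of the boundary or of the coefficients. An example shows where the difficulty lies.

\smallskip
Let $\Omega=\{re^{i\varphi}:0<r<1,\ 0<\varphi<\frac{3\pi}2\}$, let $L$ be the trace, and consider the Laplacian on $\COq$ with the boundary condition
\[
L\Delta u=Bu,\qquad B:=-\partial_\nu .
\]
Write $A_0$ for the Dirichlet Laplacian. The theorem in \cite{BE19} requires $D(A_0)\subseteq D(B)$ and, for every $\eps>0$, an estimate
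\begin{equation}\label{eq:old}
\|Bf\|\le\eps\|A_0f\|+M_\eps\|f\|\quad\text{for all }f\in D(A_0).
\end{equation}
However, $h=r^{2/3}\sin(\frac23\varphi)$, cut off smoothly near the corner, gives an element of $D(A_0)$ whose normal derivative is unbounded.

\smallskip
Our remedy is to correct $f$ before applying $B$. For large $\lambda$ we replace $f$ by the solution $u$ of the Robin problem $\Delta u=\Delta f$, $Bu=\lambda Lu$. It turns out that both $\lambda(u-f)$ and $Bu$ are small compared with $\|\Delta f\|+\lambda\|f\|$. Theorem~\ref{thm:main} shows that the existence of such corrections suffices for the equivalence in \cite{BE19}. Theorem~\ref{thm:rough} then gives compact analytic Wentzell and Dirichlet-to-Neumann semigroups for bounded measurable coefficients on all bounded Lipschitz domains, and also on domains such as the Koch snowflake.

\smallskip
The closest earlier results need a $\rC^{1,\delta}$-boundary and H\"older continuous principal coefficients. In that setting the angle $\frac\pi2$ is due to ter Elst and Ouhabaz \cite{EO19} for the Dirichlet-to-Neumann operator and to Binz and ter Elst \cite{BtE} for the Wentzell operator. Both use Poisson kernel bounds, see also \cite{EO24}, and such bounds are false in the example above (Example~\ref{exa:corner}). On Lipschitz domains, Arendt and ter Elst \cite{AE20} proved that the Dirichlet-to-Neumann semigroup is strongly continuous on $\rC(\partial\Omega)$ if the coefficients are symmetric and Lipschitz continuous, and ter Elst and Wong \cite{EW19} obtained H\"older estimates for its kernel. To our knowledge, analyticity of the two semigroups on continuous functions is new on Lipschitz domains even for the Laplacian.

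\smallskip
The reduction to a triangular operator matrix is taken from \cite{EF05} and \cite{BE19}. That Robin problems are Neumann-like below a critical scale and Dirichlet-like above it is a theme of David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM}, who treat positive Robin parameters. We need complex ones. For these we combine the localization method of Masuda and Stewart \cite{Ste74} with an iteration that stops at the critical scale, as in the work of Avellaneda and Lin \cite{AL87} on homogenization.

\smallskip
Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:main} contains the abstract theorem. Section~\ref{sec:sharp} shows in what sense its assumptions are sharp. Elliptic operators on rough domains are treated in Section~\ref{sec:ex}.

\section{The Abstract Setting}\label{sec:setting}

We use the framework of \cite{EF05} and \cite{BE19}.

\begin{sett}
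The data are
\begin{enumerate}[(i)]
\item complex Banach spaces $X$ and $\dX$;
\item a densely defined operator $A_m:D(A_m)\subseteq X\to X$;
\item a trace operator $L\in\sL(X,\dX)$;
\item a linear feedback operator $B:D(B)\subseteq X\to\dX$.
\end{enumerate}
\end{sett}

Put $Z:=D(A_m)\cap D(B)$ and $X_0:=\ker L$. The operator with \emph{generalized Wentzell boundary conditions} is
\[
A^B\subseteq A_m,\qquad D(A^B):=\{u\in Z:LA_mu=Bu\}.
\]

\begin{nota}
The restrictions of $A_m$ to $D(A_m)\cap X_0$ and to $\ker(LA_m)$ are denoted by $A_0$ and $A_1$, and $A_{00}$ is the part of $A_0$ in $X_0$. For $r>0$ and $0<\theta<\pi$ let
\[
\|u\|_r:=\|A_mu\|+r\|u\|,\qquad
\Sigma(\theta,r):=\{\lambda\in\C:|\lambda|\ge r,\ |\arg\lambda|\le\theta\}.
\]
An operator $T$ has property $(S_\theta)$ if $\lambda R(\lambda,T)$ exists and is uniformly bounded on some $\Sigma(\theta,r_0)$. It is \emph{sectorial of angle} $\alpha\in(0,\frac\pi2]$ if it has $(S_\theta)$ for all $\theta<\frac\pi2+\alpha$. Thus $T$ generates an analytic semigroup of angle (at least) $\alpha$ if and only if it is densely defined and sectorial of angle $\alpha$. The letter $C$ denotes constants that may change from line to line.
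\end{nota}

\begin{masu}\label{masu}\mbox{}
\begin{enumerate}[(i)]
\item $A_0$ is a weak Hille--Yosida operator: $rR(r,A_0)$ exists and is uniformly bounded for large real $r$.
\item For large real $r$ there are linear maps $J_r:D(A_0)\to Z$ and numbers $\eps_r$, with $\eps_r\to0$ as $r\to\infty$, such that
\begin{equation}\label{eq:new}
\|J_rf-f\|_r+\|BJ_rf\|\le\eps_r\|f\|_r\quad\text{for all }f\in D(A_0).
\end{equation}
\item The Dirichlet operator $L_0:=(L|_{\ker A_m})^{-1}$ exists and belongs to $\sL(\dX,X)$.
\end{enumerate}
\end{masu}

Parts (i) and (iii) are as in \cite{BE19}. Their hypothesis \eqref{eq:old} is the special case $J_r=\Id$ of (ii). Note that (i) and (ii) are unaffected if $(A_m,B)$ is replaced by $(A_m-c_0,B-c_0L)$ for some $c_0\in\R$, and that this replaces $A^B$ by $A^B-c_0$.

\smallskip
The \emph{Dirichlet-to-Neumann operator} is $N:=BL_0$ on $D(N):=\{x\in\dX:L_0x\in D(B)\}$. For $\lambda\in\rho(A_0)$ we put $L_\lambda:=(\Id-\lambda R(\lambda,A_0))L_0$. This is the inverse of $L|_{\ker(\lambda-A_m)}$. The projection $P:=\Id-L_0L$ maps $X$ onto $X_0$ and $D(A_m)$ onto $D(A_0)$, and $A_mP=A_m$. In particular, $D(A_0)$ is dense in $X_0$.

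\begin{lem}\label{lem:norm}
Under Assumptions~\ref{masu}, after multiplying $\eps_r$ by a constant, we may suppose that $PJ_r=\Id$. Then
\[
U_r:D(A_0)\times D(N)\to Z,\qquad U_r(f,x):=J_rf+L_0x,
\]
is bijective, and $\|U_r(f,x)\|_r$ is equivalent to $\|f\|_r+r\|x\|$, uniformly for large $r$.
\end{lem}

\begin{proof}
We have $\|PJ_rf-f\|_r=\|P(J_rf-f)\|_r\le C\eps_r\|f\|_r$, and $(D(A_0),\|\cdot\|_r)$ is complete. So for large $r$ the map $PJ_r$ has an inverse within distance $C\eps_r$ of $\Id$, and we replace $J_r$ by $J_r(PJ_r)^{-1}$. Now let $u\in Z$ and $f:=Pu$. Then $u-J_rf\in Z\cap\ker A_m=L_0D(N)$. Hence $U_r^{-1}u=(Pu,L(u-J_rPu))$, and the norm estimates follow.
\end{proof}

\begin{lem}\label{lem:cont}
Let $T$ be an operator with $|\lambda|\,\|f\|\le C\|(\lambda-T)f\|$ for all $f\in D(T)$ and $\lambda\in\Sigma(\theta,r_0)$. If $\rho(T)$ meets $\Sigma(\theta,r_0)$, then $T$ has $(S_\theta)$.
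\end{lem}

\begin{proof}
The set $\rho(T)\cap\Sigma(\theta,r_0)$ is open in the connected set $\Sigma(\theta,r_0)$. It is also closed, because the resolvent is uniformly bounded on it.
\end{proof}

\section{The Main Result}\label{sec:main}

For $J_r=\Id$ the following equivalences are those of \cite[Thm.~3.1]{BE19} for $A_0$, $A_1$ and $A_{00}$.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{masu} the following are equivalent for $\alpha\in(0,\frac\pi2]$.
\begin{enumerate}[(a)]
\item $A^B$ generates an analytic semigroup of angle $\alpha$ on $X$.
\item $A_0$ is sectorial of angle $\alpha$, and $N$ generates an analytic semigroup of angle $\alpha$ on $\dX$.
\item $A_1$ and $N$ generate analytic semigroups of angle $\alpha$ on $X$ and $\dX$.
\item $A_{00}$ and $N$ generate analytic semigroups of angle $\alpha$ on $X_0$ and $\dX$.
\end{enumerate}
In this case, for every $\theta<\frac\pi2+\alpha$ and all large $\lambda$ with $|\arg\lambda|\le\theta$,
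\begin{equation}\label{eq:asym}
\bigl\|R(\lambda,A^B)-R(\lambda,A_0)-L_\lambda R(\lambda,N)L\bigr\|\le C\,\frac{\eps_{|\lambda|}}{|\lambda|}.
\end{equation}
\end{thm}

\begin{proof}
Fix $\theta$, write $r:=|\lambda|$, and choose $J_r$ as in Lemma~\ref{lem:norm}. Define
\begin{align*}
\sM_\lambda&:Z\to X\times\dX,&\sM_\lambda u&:=\bigl((\lambda-A_m)u,\ (\lambda L-B)u\bigr),\\
\sT_\lambda&:D(A_0)\times D(N)\to X\times\dX,&\sT_\lambda(f,x)&:=\bigl((\lambda-A_0)f+\lambda L_0x,\ (\lambda-N)x\bigr).
\end{align*}
Their domains carry the norms $\|u\|_r$ and $\|f\|_r+r\|x\|$. We call such a family \emph{regular} if, for $\lambda$ in some $\Sigma(\theta,r_0)$, its members are bijective with uniformly bounded inverses.

\begin{step}
$A^B$ has $(S_\theta)$ if and only if $(\sM_\lambda)$ is regular.
\end{step}

\begin{proof}
Put $\Phi:=LA_m-B$ on $Z$, so that $D(A^B)=\ker\Phi$. Then $\sM_\lambda u=(g,y)$ is equivalent to
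\[
(\lambda-A_m)u=g,\qquad\Phi u=y-Lg.
\]
If $(\sM_\lambda)$ is regular, this gives $R(\lambda,A^B)g=\sM_\lambda^{-1}(g,Lg)$, hence $(S_\theta)$.

Conversely, let $A^B$ have $(S_\theta)$. Then $\sM_\lambda$ is injective for $\lambda\in\rho(A^B)$. Put $V_r:=-J_rR(r,A_0)L_0$. From $A_mJ_r=A_mPJ_r=A_0$ we get $LA_mV_r=\Id$, that is, $\Phi V_r=\Id-BV_r$. Assumptions~\ref{masu}(i) and (ii) give $\|V_ry\|_r\le C\|y\|$ and $\|BV_r\|\le C\eps_r$. So for large $r$ the map $W_r:=V_r(\Id-BV_r)^{-1}$ is a right inverse of $\Phi$ with $\|W_ry\|_r\le C\|y\|$. Given $(g,y)$, let
\[
w:=W_r(y-Lg),\qquad u:=w+R(\lambda,A^B)\bigl(g-(\lambda-A_m)w\bigr).
\]
Then $\sM_\lambda u=(g,y)$ and $\|u\|_r\le C(\|g\|+\|y\|)$.
\end{proof}

\begin{step}
$(\sM_\lambda)$ is regular if and only if $(\sT_\lambda)$ is regular.
\end{step}

\begin{proof}
We have $\sM_\lambda U_r=\sT_\lambda+\sE_\lambda$, where
\[
\sE_\lambda(f,x):=\bigl((\lambda-A_m)(J_rf-f),\ \lambda L(J_rf-f)-BJ_rf\bigr).
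\]
By \eqref{eq:new}, $\|\sE_\lambda\|\le C\eps_r$. A Neumann series in $\sL(X\times\dX)$ shows that regularity is preserved when $\pm\sE_\lambda$ is added. Lemma~\ref{lem:norm} gives the claim.
\end{proof}

\begin{step}
$(\sT_\lambda)$ is regular if and only if $A_0$ and $N$ have $(S_\theta)$.
\end{step}

\begin{proof}
If both have $(S_\theta)$, then $\sT_\lambda(f,x)=(g,y)$ has the unique solution
\begin{equation}\label{eq:tri}
x=R(\lambda,N)y,\qquad f=R(\lambda,A_0)(g-\lambda L_0x),
\end{equation}
and this gives regularity. Conversely, let $(\sT_\lambda)$ be regular. Taking $x=0$ yields $r\|f\|\le C\|(\lambda-A_0)f\|$. So $A_0$ has $(S_\theta)$ by Assumption~\ref{masu}(i) and Lemma~\ref{lem:cont}. Since $\sT_\lambda$ is triangular and both $\sT_\lambda$ and $\lambda-A_0$ are bijective, so is $\lambda-N$. Its inverse maps $y$ to the second component of $\sT_\lambda^{-1}(0,y)$ and therefore has norm at most $C/r$.
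\end{proof}

\begin{step}
If the conditions in Steps 1--3 hold, then \eqref{eq:asym} holds, and $A^B$ is densely defined if and only if $N$ is.
\end{step}

\begin{proof}
From $\sM_\lambda^{-1}=U_r\sT_\lambda^{-1}(\Id+\sE_\lambda\sT_\lambda^{-1})^{-1}$, \eqref{eq:tri} and \eqref{eq:new} we obtain
\begin{equation}\label{eq:asym2}
\bigl\|\sM_\lambda^{-1}(g,y)-R(\lambda,A_0)g-L_\lambda R(\lambda,N)y\bigr\|_r\le C\eps_r(\|g\|+\|y\|).
\end{equation}
The choice $y=Lg$ gives \eqref{eq:asym}. Recall that for a weak Hille--Yosida operator $T$ one has $rR(r,T)g\to g$ if and only if $g\in\overline{D(T)}$. By \eqref{eq:asym},
\begin{equation}\label{eq:N}
rR(r,N)=L\,rR(r,A^B)L_0+o(1)\quad\text{in }\sL(\dX)\text{ as }r\to\infty.
\end{equation}
So $N$ is densely defined if $A^B$ is. If $N$ is densely defined, then \eqref{eq:asym} and the boundedness of $L_r$ give
\[
rR(r,A^B)g=rR(r,A_0)g+L_rLg+o(1)=rR(r,A_0)Pg+L_0Lg+o(1)\to g,
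\]
because $Pg\in X_0=\overline{D(A_0)}$.
\end{proof}

Steps 1--4 prove (a)$\iff$(b) and \eqref{eq:asym}. Applied with $B=0$ and $J_r=\Id$, they show that $A_0$ is sectorial of angle $\alpha$ if and only if $A_1$ generates an analytic semigroup of angle $\alpha$. This is (b)$\iff$(c). Restriction to $X_0=\overline{D(A_0)}$ gives (b)$\Rightarrow$(d). Finally, if $\lambda\in\rho(A_{00})$ and $r\in\rho(A_0)$, then $\lambda\in\rho(A_0)$ and
\[
R(\lambda,A_0)=\bigl(\Id+(r-\lambda)R(\lambda,A_{00})\bigr)R(r,A_0).
\]
With $r=|\lambda|$ this gives (d)$\Rightarrow$(b).
\end{proof}

Compactness carries over as well, cf.\ \cite[Cor.~3.2]{BE19}.

\begin{cor}\label{cor:cpt}
Suppose that Assumptions~\ref{masu} and (a)--(d) hold. Then $A^B$ has compact resolvent if and only if $A_0$ and $N$ have compact resolvents.
\end{cor}

\begin{proof}
By the resolvent identity, a weak Hille--Yosida operator $T$ has compact resolvent if and only if the distance of $rR(r,T)$ from the compact operators tends to $0$ as $r\to\infty$. Now use \eqref{eq:asym} and \eqref{eq:N}.
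\end{proof}

\section{Sharpness of the Assumptions}\label{sec:sharp}

Assumption~\ref{masu}(iii) serves to define $N$. We examine the other two. First, (ii) is exactly the condition under which an interior source has an asymptotically negligible effect on the boundary.

\begin{prop}\label{prop:nec}
Suppose that Assumptions~\ref{masu}(i), (iii) and statement (b) of Theorem~\ref{thm:main} hold. Then the following are equivalent.
\begin{enumerate}[(a)]
\item Assumption~\ref{masu}(ii) holds.
\item For large real $r$ and all $g\in X$ the problem $(r-A_m)u=g$, $Bu=rLu$ has a unique solution $u\in Z$, and $r\|Lu\|\le\delta_r\|g\|$ with $\delta_r\to0$ as $r\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a)$\Rightarrow$(b) take $y=0$ in \eqref{eq:asym2}. For the converse let $J_rf$ be the solution $u$ for $g=(r-A_0)f$. Then $u-f=L_rLu$, and so $\|u-f\|_r+\|Bu\|\le Cr\|Lu\|\le C\delta_r\|f\|_r$.
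\end{proof}

Next, both directions of Theorem~\ref{thm:main} fail if $\eps_r$ is only assumed to be small.

\begin{exa}\label{exa:small}
Let $\dX=\ell^2$, $X=\rC([0,1],\ell^2)$, $Lu=u(0)$, and $A_mu=u''$ on $\{u\in\rC^2:u'(1)=0\}$. Then $A_0$ is sectorial of angle $\frac\pi2$ and $L_0x$ is the constant function $x$. For $|\psi|\le\pi$ the operator $D_\psi:=-e^{i\psi}\diag(1,2,3,\dots)$ generates an analytic semigroup if and only if $|\psi|<\frac\pi2$. Put
\[
B:=D_\psi L+(1-e^{-i\phi})LA_m .
\]
Then $N=D_\psi$, and $\|Bf\|\le|\phi|\,\|A_0f\|$ on $D(A_0)$. The boundary condition reads $LA_mu=D_{\psi+\phi}Lu$, so Theorem~\ref{thm:main} applies to the feedback $D_{\psi+\phi}L$. It shows that $A^B$ generates an analytic semigroup if and only if $D_{\psi+\phi}$ does. For arbitrarily small $|\phi|$ we can place $\psi$ and $\psi+\phi$ on opposite sides of $\frac\pi2$, in either order.
\end{exa}

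Finally, Assumption~\ref{masu}(i) is contained in statement (b) of Theorem~\ref{thm:main}, but it does not follow from statement (a).

\begin{exa}
Let $X=\ell^2\times\C$, $\dX=\C$, $L(f,x)=x$ and $B=0$. Let $D(A_m)$ consist of all $(f,x)$ such that $(t-jf_j)_j\in\ell^2$ for some, necessarily unique, $t\in\C$. Put $A_m(f,x):=((t-jf_j)_j,t)$. Assumptions~\ref{masu}(ii) and (iii) hold, and $A^B=D_0\oplus0$, with $D_0$ from Example~\ref{exa:small}, generates an analytic semigroup. But $f=(\frac1{r+j})_j$ satisfies $(r-A_0)(f,0)=(0,-1)$, while $r\|f\|\to\infty$ as $r\to\infty$.
\end{exa}

\section{Examples}\label{sec:ex}

\subsection{Elliptic Operators on Rough Domains}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with boundary $\Gamma$. For $z\in\Gamma$ let $\Bl_r=\Bl_r(z)$ be the open ball, $\Omega_r:=\Omega\cap\Bl_r$ and $\Gamma_r:=\Gamma\cap\Bl_r$. We make two geometric assumptions.
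\begin{itemize}
\item $\Omega$ is \emph{uniform}: any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $C|x-y|$, each point $p$ of which cuts off an arc of length at most $C\dist(p,\Gamma)$.
\item $\Gamma$ carries an \emph{Ahlfors regular} measure $\sigma$: for some $s\in(n-2,n)$ we have $C^{-1}r^s\le\sigma(\Gamma_r(z))\le Cr^s$ for all $z\in\Gamma$ and $0<r\le1$.
\end{itemize}
Every bounded Lipschitz domain with its surface measure qualifies, and so does the Koch snowflake with $s=\log4/\log3$. We put $\kappa:=s+2-n\in(0,2)$. Traces of $H^1$-functions are recalled in the next subsection.

\smallskip
Take real coefficients $a\in L^\infty(\Omega,\R^{n\times n})$, $b\in L^\infty(\Omega,\R^n)$, $c\in L^\infty(\Omega)$ and $\beta,\gamma\in L^\infty(\Gamma)$, with $a$ uniformly elliptic and $\operatorname{ess\,inf}\beta>0$. Let $\omega\in[0,\frac\pi2)$ satisfy $|\arg(a(x)\xi\cdot\bar\xi)|\le\omega$ for almost all $x$ and all $0\neq\xi\in\C^n$. For symmetric $a$ we can take $\omega=0$. Define
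\[
\fe(u,v):=\int_\Omega a\nabla u\cdot\nabla\bar v+(b\cdot\nabla u)\bar v,\qquad
\fa(u,v):=\fe(u,v)+\int_\Omega cu\bar v .
\]
Let $X:=\COq$, $\dX:=\rC(\Gamma)$, $Lu:=u|_\Gamma$ and
\[
A_mu:=\dv(a\nabla u)-b\cdot\nabla u-cu,\qquad
D(A_m):=\{u\in X\cap H^1_{\rm loc}(\Omega):A_mu\in X\}.
\]
A function $u\in D(A_m)\cap H^1(\Omega)$ has the conormal derivative $\partial_\nu u\in L^2(\Gamma)$ if
\[
\fa(u,v)+\int_\Omega(A_mu)\bar v=\int_\Gamma(\partial_\nu u)\bar v\,d\sigma\quad\text{for all }v\in H^1(\Omega).
\]
We put $Bu:=-\beta\,\partial_\nu u+\gamma Lu$ whenever $\partial_\nu u$ exists and this expression belongs to $\rC(\Gamma)$.

\begin{thm}\label{thm:rough}
In this setting the following hold.
\begin{enumerate}[(i)]
\item $A^B$ generates a compact analytic semigroup of angle $\frac\pi2-\omega$ on $\COq$.
\item If $0\in\rho(A_0)$, for instance if $c\ge0$, then Assumptions~\ref{masu} are satisfied and $N$ generates a compact analytic semigroup of angle $\frac\pi2-\omega$ on $\rC(\Gamma)$.
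\end{enumerate}
\end{thm}

The proof rests on a pointwise estimate for Robin problems with a large complex parameter, Proposition~\ref{prop:key}. We prepare it with two lemmas.

\subsection{Estimates at the Boundary}

We use three known facts.
\begin{itemize}
\item For $r\le2$ we have $|\Omega_r|\ge C^{-1}r^n$ and $\inf_{m\in\C}\|u-m\|_{L^2(\Omega_r)}\le Cr\|\nabla u\|_{L^2(\Omega_{Cr})}$, see \cite{BS07}, \cite{GS11}.
\item There is a bounded extension operator $W^{1,p}(\Omega)\to W^{1,p}(\R^n)$, see \cite{Jon81}.
\item Let $1<p<n$ and $q:=sp/(n-p)>p$. For $v\in W^{1,p}(\R^n)$, $\sigma$-almost every point is a Lebesgue point of $v$, and $\|v\|_{L^q(\sigma)}\le C\|v\|_{W^{1,p}}$, see \cite[Thms.~6.2.1, 7.2.2]{AH96}.
\end{itemize}
Thus $u\in H^1(\Omega)$ has a trace in $L^2(\Gamma)$, again denoted by $u$, which at almost every $z$ is the limit of the means of $u$ over $\Omega_r(z)$. It commutes with Lipschitz functions and is the restriction to $\Gamma$ if $u\in\COq$.

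Fix $p<2$ so close to $2$ that $q>2$, and put
\[
\mu_r:=r^{-n}dx|_{\Omega_r}+r^{-s}\sigma|_{\Gamma_r}.
\]
Apply the three facts and Sobolev's inequality to $\eta(u-m)$, where $\eta$ is a cut-off function between $\Bl_r$ and $\Bl_{2r}$. This yields a constant $K\ge1$ with $\inf_m\|u-m\|_{L^q(\mu_r)}\le Cr^{1-n/2}\|\nabla u\|_{L^2(\Omega_{Kr})}$ for $r\le1$. Consequently,
\begin{equation}\label{eq:P}
\|u\|_{L^q(\mu_r)}\le C\bigl(r^{1-n/2}\|\nabla u\|_{L^2(\Omega_{Kr})}+\|u\|_{L^2(Y,\mu_r)}\bigr)
\end{equation}
for every Borel set $Y$, where $C$ depends on a lower bound for $\mu_r(Y)$.

\smallskip
For $r\le1$, the dilation $x\mapsto(x-z)/r$, with $\sigma$ multiplied by $r^{-s}$, preserves \eqref{eq:P} and the bounds for $|\Omega_r|$ and $\sigma(\Gamma_r)$. It replaces $b$ by $rb$. The constants in the next two lemmas depend only on these geometric constants, the ellipticity bounds of $a$ and an upper bound for $\|b\|_\infty$. They are therefore uniform under such dilations.

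\smallskip
Let $r\le1$ and $k\ge0$. We call a real bounded $w\in H^1(\Omega_r)$ a \emph{$k$-subsolution on $\Bl_r$} if
\[
\fe(w,v)\le kr^{n-2}\int v\,d\mu_r
\]
for all bounded $0\le v\in H^1(\Omega)$ that vanish outside a compact subset of $\Bl_r$. We note three properties.
\begin{enumerate}[(S1)]
\item For $0<t\le1$, such a $w$ is a $t^\kappa k$-subsolution on $\Bl_{tr}$.
\item If $\Theta$ is convex and $0\le\Theta'\le\ell$ on the range of $w$, then $\Theta(w)$ is an $\ell k$-subsolution. For smooth $\Theta$ test with $\Theta'(w)v$, and then approximate.
\item Let $U\subseteq\Omega$ be open and $g\in L^\infty(U)$. Let $w\in H^1(U)$ be real and bounded, with $\fe(w,v)=\int g\bar v$ for $v\in H^1_0(U)$. Suppose that $w\in H_0^1(U)$, or that $U=\Omega_r$ and $\eta w\in H^1_0(U)$ for all $\eta\in\rC_c^\infty(\Bl_r)$. Then $w^+$ and $w^-$, extended by zero, are $r^2\|g\|_\infty$-subsolutions on $\Bl_r$ that vanish on $\Gamma_r$. To see this, test with $v\min(jw^\pm,1)$, drop the term containing the derivative of the truncation, and let $j\to\infty$.
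\end{enumerate}

The first lemma is the De Giorgi--Moser theory up to the boundary; compare \cite{DDEMM}. We include Moser's argument \cite{Mos60} because we need right-hand sides and a drift.

\begin{lem}\label{lem:moser}
There are $C,\delta>0$ such that for every $k$-subsolution $w$ on $\Bl_r$ and $0<t\le1$:
\begin{enumerate}[(i)]
\item $\sup_{\Omega_{r/2}}w\le C(\|w^+\|_{L^2(\mu_r)}+k)$;
\item if $w\le0$ on $\Gamma_r$, then $\sup_{\Omega_{tr}}w\le Ct^\delta(\sup_{\Omega_r}w^++k)$;
\item if also $-w$ is a $k$-subsolution, then $\osc_{\Omega_{tr}}w\le Ct^\delta(\osc_{\Omega_r}w+k)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $r=1$ and $k>0$.

(i). By (S2), $W:=w^++k$ is a $k$-subsolution, and $k\le W$. Testing with $\eta^2W^{p-1}$, where now $p\ge2$ and $0\le\eta\le1$ is a cut-off function in $\Bl_1$, gives
\[
\int_\Omega|\nabla(\eta W^{p/2})|^2\le Cp^2(1+\|\nabla\eta\|_\infty^2)\int_{\operatorname{supp}\eta}W^p\,d\mu_1 .
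\]
Let $p_j:=2(q/2)^j$ and $t_j:=\frac12+2^{-j-1}$. Then \eqref{eq:P} with $Y=\Bl_1$ yields
\[
\|W\|_{L^{p_{j+1}}(\Bl_{t_{j+1}},\mu_1)}\le(C2^jp_j)^{2/p_j}\|W\|_{L^{p_j}(\Bl_{t_j},\mu_1)} .
\]
The product of the constants converges, which proves (i).

(ii) and (iii). We claim that there is $\vartheta<1$ with the following property. If $w\le0$ on at least half of $\Gamma_{1/(2K)}$, measured by $\sigma$, then
\begin{equation}\label{eq:growth}
\sup_{\Omega_{1/(4K)}}w\le\vartheta(M+k),\qquad M:=\sup_{\Omega_1}w^+ .
\end{equation}
By (S2), $V:=\log\frac{M+k}{M+k-w^+}\ge0$ is a $1$-subsolution. Testing the inequality for $w^+$ with $\eta^2/(M+k-w^+)$ gives
\[
\int_\Omega\eta^2a\nabla V\cdot\nabla V+2\eta\,a\nabla V\cdot\nabla\eta+\eta^2b\cdot\nabla V\le C,
\]
so $\|\nabla V\|_{L^2(\Omega_{1/2})}\le C$. Taking for $Y$ the zero set of $V$ in \eqref{eq:P}, we get $\|V\|_{L^2(\mu_{1/(2K)})}\le C$. By (i), $V\le C_1$ on $\Omega_{1/(4K)}$. This is \eqref{eq:growth} with $\vartheta=1-e^{-C_1}$.

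Iterating \eqref{eq:growth} by means of (S1) proves (ii). For (iii) apply \eqref{eq:growth} to $\pm(w-m)$, where $m$ is a median of $w$ on $\Gamma_{1/(2K)}$. Adding the two estimates gives $\osc_{\Omega_{1/(4K)}}w\le\vartheta(\osc_{\Omega_1}w+2k)$, and we iterate again.
\end{proof}

The second lemma says that the decay in (ii) persists, at one fixed scale, if the trace is merely small in $L^2$.

\begin{lem}\label{lem:comp}
For every $\eps>0$ there are $\tau\in(0,\frac18)$ and $C_\eps$ such that every bounded $u\in H^1(\Omega)$ with $h:=-\dv(a\nabla u)\in L^2(\Omega)$ satisfies
\[
\tau^{-n/2}\|u\|_{L^2(\Omega_\tau)}\le\eps\|u\|_{H^1(\Omega_{1/2})}+C_\eps\bigl(\|u\|_{L^2(\Gamma_{1/2})}+\|h\|_{L^2(\Omega_{1/2})}\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $u$ is real. Let $U:=\Omega_{1/4}$. For small $t>0$ put
\[
S:=\{x\in U:\dist(x,\Gamma)<2t\},\qquad
e:=\|u\|_{H^1(\Omega_{1/2})}+t^{-\kappa/2}\|u\|_{L^2(\Gamma_{1/2})}+t^{-1}\|h\|_{L^2(\Omega_{1/2})}.
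\]
Cover $S$ by balls of radius $3t$ whose centres form a $t$-separated subset of $\Gamma\cap\Bl_{1/4+2t}$. Their $K$-fold enlargements lie in $\Bl_{1/2}$ and have bounded overlap. Summing the squares of \eqref{eq:P}, with $Y=\Gamma$, gives $\|u\|_{L^2(S)}\le Cte$. Let $\chi:=\min\{1,(2-\dist(\cdot,\Gamma)/t)^+\}$. Then
\[
\|\chi u\|_{L^2(U)}\le Cte,\qquad\|\chi u\|_{H^1(U)}\le Ce .
\]
Let $w\in H^1_0(U)$ solve
\begin{equation}\label{eq:w}
\int_Ua\nabla w\cdot\nabla\phi=\int_Uh\phi-\int_Sa\nabla(\chi u)\cdot\nabla\phi\quad\text{for all }\phi\in H^1_0(U),
\end{equation}
and put $v:=(1-\chi)u-w$. Then $\|w\|_{H^1(U)}+\|v\|_{H^1(U)}\le Ce$ and $\dv(a\nabla v)=0$ in $U$. By the maximum principle $v$ is bounded. So (S3) and Lemma~\ref{lem:moser}(i), (ii), with $b=0$, give
\[
\sup_{\Omega_\tau}|v|\le C\tau^\delta e\quad\text{for }0<\tau<\tfrac18 .
\]

We estimate $w$ by duality. Let $\phi\in H^1_0(U)$ solve $-\dv(a^{\top}\nabla\phi)=\sgn w$. By \cite[Thm.~8.16]{GT01}, $|\phi|\le C$. Applying (S3) and Lemma~\ref{lem:moser}(ii) for $a^\top$ at each point of $\Gamma$, we find $|\phi|<\ell:=Ct^\delta$ on $S$. Testing the equation for $\phi$ with the truncation of $\phi$ at the levels $\pm\ell$ gives $\int_S|\nabla\phi|^2\le Ct^\delta$. Now \eqref{eq:w} yields
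\[
\|w\|_{L^1(U)}=\int_Ua\nabla w\cdot\nabla\phi\le C(t+t^{\delta/2})e\le Ct^{\delta/2}e,
\]
where we take $\delta\le1$. By Nash's inequality,
\[
\|w\|_{L^2}\le C\|\nabla w\|_{L^2}^{n/(n+2)}\|w\|_{L^1}^{2/(n+2)}\le Ct^{\delta/(n+2)}e .
\]
Since $u=v+w+\chi u$ on $U$, we arrive at
\[
\tau^{-n/2}\|u\|_{L^2(\Omega_\tau)}\le C\bigl(\tau^\delta+\tau^{-n/2}t^{\delta/(n+2)}\bigr)e .
\]
Choose first $\tau$ and then $t$ small.
\end{proof}

If $\theta<\pi-\omega$, $|\arg\zeta|\le\omega$, $|\arg\lambda|\le\theta$ and $m\ge0$, then
\begin{equation}\label{eq:sector}
|\zeta+\lambda m|\ge\cos\tfrac{\theta+\omega}2\cdot(|\zeta|+|\lambda|m).
\end{equation}
This is the only way in which the argument of $\lambda$ enters the estimates below.

\begin{prop}\label{prop:key}
Let $\theta<\pi-\omega$ and $\eps>0$. There are $C_\eps$ and $r_\eps$ with the following property. Suppose that $\lambda\in\Sigma(\theta,r_\eps)$, $g\in L^\infty(\Omega)$, $\psi\in L^\infty(\Gamma)$, and that $u\in H^1(\Omega)\cap\COq$ satisfies
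\begin{equation}\label{eq:robin}
\fe(u,v)+\lambda\int_\Gamma u\bar v\,d\sigma=\int_\Omega g\bar v+\int_\Gamma\psi\bar v\,d\sigma\quad\text{for all }v\in H^1(\Omega).
\end{equation}
Then for every $z\in\Gamma$, with $\varrho:=C_\eps|\lambda|^{-1/\kappa}$,
\[
|u(z)|\le\eps\|u\|_\infty+C_\eps\bigl(|\lambda|^{-2/\kappa}\|g\|_\infty+|\lambda|^{-1}\|\psi\|_{L^\infty(\Gamma_\varrho(z))}\bigr).
\]
\end{prop}

\begin{proof}
Fix $z$. For $r\le1$ put
\[
I(r):=r^{-n/2}\|u\|_{L^2(\Omega_r)},\qquad H(r):=r^2\|g\|_\infty+r^\kappa\|\psi\|_{L^\infty(\Gamma_r)} .
\]
The dilation of $\Bl_r$ to the unit ball turns $u$ into a solution $\tilde u$ of \eqref{eq:robin} on the dilated domain $\tilde\Omega$, with $(b,\lambda,g,\psi)$ replaced by $(rb,r^\kappa\lambda,r^2g,r^\kappa\psi)$. Suppose that $r^\kappa|\lambda|\ge1$ and test with $\eta^2\tilde u$, where $\eta$ is a cut-off function between $\Bl_{1/2}$ and $\Bl_1$. By \eqref{eq:sector} and Young's inequality,
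\begin{equation}\label{eq:cacc}
\|\tilde u\|_{H^1(\tilde\Omega_{1/2})}+(r^\kappa|\lambda|)^{1/2}\|\tilde u\|_{L^2(\tilde\Gamma_{1/2})}\le C\bigl(I(r)+H(r)\bigr).
\end{equation}
Apply Lemma~\ref{lem:comp} to $\tilde u$ with a parameter $\eps'$. Here $h$ is the dilated right-hand side minus the dilated drift term, so $\|h\|_{L^2(\tilde\Omega_{1/2})}\le CH(r)+CrI(r)$. We obtain
\[
I(\tau r)\le\Bigl(C\eps'+C_{\eps'}\bigl((r^\kappa|\lambda|)^{-1/2}+r\bigr)\Bigr)I(r)+C_{\eps'}H(r).
\]
Fix $\eps'$ with $C\eps'\le\frac14$. Then there are $\Lambda\ge1$ and $r_*\le1$, independent of $\eps$, $z$ and $\lambda$, such that
\begin{equation}\label{eq:iter}
I(\tau r)\le\tfrac12I(r)+CH(r)\quad\text{whenever }r_\lambda:=(\Lambda/|\lambda|)^{1/\kappa}\le r\le r_* .
\end{equation}
Let $m\in\mathbb N$, and let $|\lambda|$ be so large that $\tau^{-m}r_\lambda\le r_*$. We use \eqref{eq:iter} $m$ times, starting from $I(\tau^{-m}r_\lambda)\le C\|u\|_\infty$, and then \eqref{eq:cacc} with $r=r_\lambda$. This gives
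\[
\|u\|_{L^2(\mu_{r_\lambda/2})}\le C\bigl(2^{-m}\|u\|_\infty+H(\tau^{-m}r_\lambda)\bigr).
\]
Below the scale $r_\lambda$ we treat the Robin term as a right-hand side. The functions $\pm\operatorname{Re}u$ and $\pm\operatorname{Im}u$ are $k$-subsolutions on $\Bl_{r_\lambda}$ with $k=H(r_\lambda)+\Lambda\|u\|_\infty$. For $t\le\frac12$, (S1) and Lemma~\ref{lem:moser}(i) on $\Bl_{tr_\lambda}$ therefore give
\[
|u(z)|\le Ct^{-n/2}\bigl(2^{-m}\|u\|_\infty+H(\tau^{-m}r_\lambda)\bigr)+Ct^\kappa\Lambda\|u\|_\infty .
\]
Choose first $t$ small and then $m$ large, so that the total coefficient of $\|u\|_\infty$ is at most $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rough}}

Replacing $\sigma$ by $\beta^{-1}\sigma$, we may assume that $\beta=1$. Passing to $(A_m-c_0,B-c_0L)$ adds $c_0$ to $c$ and $-c_0$ to $\gamma$. So until the last step we assume that $c\ge1$ and that $\fa$ is coercive on $H^1(\Omega)$. Fix $\theta<\pi-\omega$. The first step uses only standard arguments.

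\begin{stepi}
$A_m$ is densely defined, $L_0$ exists and is contractive, and $A_0$ is sectorial of angle $\frac\pi2-\omega$ with compact resolvent.
\end{stepi}

\begin{proof}
For $g\in L^\infty(\Omega)$ let $Gg\in H^1_0(\Omega)$ solve $\fa(Gg,v)=\int g\bar v$ for all $v\in H^1_0(\Omega)$. The weak maximum principle gives $\|Gg\|_\infty\le\|g\|_\infty$, and also $\|u\|\le\|Lu\|$ for $u\in\ker A_m$. By (S3) and Lemma~\ref{lem:moser}(ii), $|Gg|\le C\dist(\cdot,\Gamma)^\delta\|g\|_\infty$. Together with the interior H\"older estimate \cite[Thm.~8.24]{GT01}, this shows that $G$ maps $X$ compactly into $X_0$. Hence $A_0^{-1}=-G|_X$ is compact and $D(A_0)\subseteq H^1_0(\Omega)$.

Let $\phi\in\rC^\infty(\R^n)$, and let $w\in H^1_0(\Omega)$ solve $\fa(w,v)=\fa(\phi,v)$ for $v\in H^1_0(\Omega)$. The right-hand side has the form $\int F\cdot\nabla\bar v+F_0\bar v$ with bounded $F$ and $F_0$. Approximate these in $L^{2n}$ by test functions. By \cite[Thm.~8.16]{GT01}, $w$ is then a uniform limit of elements of $D(A_0)$. If $\phi\in\rC_c^\infty(\Omega)$, then $w=\phi$, so $D(A_0)$ is dense in $X_0$. In general $\phi-w\in\ker A_m$ has the trace $L\phi$. These traces are dense in $\dX$, and $\ker A_m$ is closed in $X$ by Caccioppoli's inequality. So $L_0$ exists, $\|L_0\|\le1$, and $D(A_m)=D(A_0)+\ker A_m$ is dense.

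Now let $f\in D(A_0)$, $g:=(\lambda-A_0)f$, $|\arg\lambda|\le\theta$ and $x_0\in\Omega$. Test with $\eta^2f$, where $\eta(x):=\exp(-\eps|\lambda|^{1/2}|x-x_0|)$. For a small fixed $\eps$ and large $|\lambda|$, \eqref{eq:sector} and Young's inequality give
\[
|\lambda|\,\|\eta f\|_{L^2}\le C\|\eta g\|_{L^2}\le C|\lambda|^{-n/4}\|g\|_\infty .
\]
Apply the local bound \cite[Thm.~8.25]{GT01} to the real and imaginary parts of $f$ on the ball of radius $r=t|\lambda|^{-1/2}$, $t\le1$, around $x_0$. It yields
\[
|f(x_0)|\le Cr^{-n/2}\|\eta f\|_{L^2}+Cr^2\|g-\lambda f\|_\infty\le Ct^{-n/2}|\lambda|^{-1}\|g\|_\infty+Ct^2\|f\|_\infty .
\]
For small $t$ we get $|\lambda|\,\|f\|\le C\|g\|$. Since the spectrum of $A_0$ is discrete, Lemma~\ref{lem:cont} applies.
\end{proof}

\begin{stepi}
For real $\lambda\ge\|\gamma\|_\infty+1$, $g\in X$ and $y\in\dX$ there is a unique $u\in Z$ with $-A_mu=g$ and $(\lambda L-B)u=y$. The map $(g,y)\mapsto Lu$ is compact.
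\end{stepi}

\begin{proof}
We may take real data. By the Lax--Milgram lemma there is a unique $u\in H^1(\Omega)$ with
\[
\fa(u,v)+\int_\Gamma(\lambda-\gamma)u\bar v\,d\sigma=\int_\Omega g\bar v+\int_\Gamma y\bar v\,d\sigma\quad\text{for all }v\in H^1(\Omega).
\]
Let $M:=\max\{\|g\|,\|y\|\}$. Testing with $(\pm u-M)^+$ gives $|u|\le M$. Hence $\pm u$ are $C_\lambda M$-subsolutions on every $\Bl_1(z)$. By Lemma~\ref{lem:moser}(iii) and interior regularity, $u\in\COq$, and $Lu$ has H\"older norm at most $C_\lambda M$. Finally, $Bu=\lambda Lu-y$ is continuous, so $u\in Z$.
\end{proof}

\begin{stepi}
For every $\eps>0$ there are $C_\eps$ and $r_\eps$ such that
\begin{equation}\label{eq:key}
|\lambda|\,\|Lu\|\le\eps\|u\|_{|\lambda|}+C_\eps\|(\lambda L-B)u\|\quad\text{for all }u\in Z,\ \lambda\in\Sigma(\theta,r_\eps).
\end{equation}
\end{stepi}

\begin{proof}
The function $u$ solves \eqref{eq:robin} with $g=-A_mu-cu$ and $\psi=(\lambda L-B)u+\gamma Lu$. Proposition~\ref{prop:key}, with $\eps/2$, gives
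\[
|\lambda|\,\|Lu\|\le\bigl(\tfrac\eps2+C_\eps|\lambda|^{1-2/\kappa}+C_\eps|\lambda|^{-1}\bigr)\|u\|_{|\lambda|}+C_\eps\|(\lambda L-B)u\|.
\]
Since $\kappa<2$, the claim follows for large $|\lambda|$.
\end{proof}

\begin{stepi}
Assumption~\ref{masu}(ii) holds.
\end{stepi}

\begin{proof}
For $f\in D(A_0)$ and large real $\lambda$, let $J_\lambda f:=u$ solve $A_mu=A_0f$, $Bu=\lambda Lu$, see Step~2. Then $u-f=L_0Lu$, so $\|u-f\|_\lambda\le\lambda\|Lu\|=\|Bu\|$. For $\eps\le\frac12$ and $\lambda\ge r_\eps$, \eqref{eq:key} gives
\[
\|Bu\|\le\eps\|u\|_\lambda\le\eps\|f\|_\lambda+\tfrac12\|Bu\|.
\]
Hence $\|u-f\|_\lambda+\|Bu\|\le4\eps\|f\|_\lambda$.
\end{proof}

\begin{stepi}
$N$ generates an analytic semigroup of angle $\frac\pi2-\omega$ and has compact resolvent.
\end{stepi}

\begin{proof}
Step~2 with $g=0$ shows that $R(\lambda,N)$ exists and is compact for large real $\lambda$. Taking $u=L_0x$ and $\eps=\frac12$ in \eqref{eq:key} gives $|\lambda|\,\|x\|\le C\|(\lambda-N)x\|$ on some $\Sigma(\theta,r_0)$. So $N$ has $(S_\theta)$ by Lemma~\ref{lem:cont}.

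It remains to show that $D(N)$ is dense. Let $x\in\dX$ and $u:=L_0\lambda R(\lambda,N)x$ for large real $\lambda$, so that $\|u\|\le C\|x\|$. For $z\in\Gamma$ the function $u-x(z)$ solves \eqref{eq:robin} with $g=-cu$ and $\psi=\lambda(x-x(z))+\gamma Lu$. Proposition~\ref{prop:key} gives
\[
|u(z)-x(z)|\le C\eps\|x\|+C_\eps\Bigl((\lambda^{-2/\kappa}+\lambda^{-1})\|x\|+\sup_{\Gamma_\varrho(z)}|x-x(z)|\Bigr),
\]
where $\varrho\to0$ as $\lambda\to\infty$. Since $x$ is uniformly continuous and $\eps$ is arbitrary, $\lambda R(\lambda,N)x\to x$ in $\dX$.
\end{proof}

Theorem~\ref{thm:main}, (b)$\Rightarrow$(a), and Corollary~\ref{cor:cpt} now show that $A^B$ generates an analytic semigroup of angle $\frac\pi2-\omega$ and has compact resolvent. So the semigroup is compact. These properties survive the shift by $c_0$, which proves (i).

For (ii) we return to the original operators. Assumptions~\ref{masu}(i) and (ii) are invariant under the shift. If $0\in\rho(A_0)$ and $L'$ is the Dirichlet operator of $A_m-c_0$, then $L_0=(\Id-c_0A_0^{-1})L'$ is that of $A_m$. Thus Theorem~\ref{thm:main}, (a)$\Rightarrow$(b), and Corollary~\ref{cor:cpt} give the assertion on $N$. If $c\ge0$, then $A_0$ is injective by the weak maximum principle, hence invertible since it has compact resolvent.\qed

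\subsection{Two Planar Examples}

The first shows that the angle in Theorem~\ref{thm:rough} cannot be improved for any value of $\omega$.

\begin{exa}
Let $\Omega$ be the unit disc, $b=0$, $c=0$, $\gamma=0$, $\beta=1$ and $a=\left(\begin{smallmatrix}1&k\\-k&1\end{smallmatrix}\right)$ with $k=\tan\omega$. Then $A_m=\Delta$ and $\partial_\nu=\partial_r+k\partial_\varphi$. Hence $Ne^{ij\varphi}=-(|j|+ikj)e^{ij\varphi}$ for $j\in\mathbb Z$. These eigenvalues tend to infinity along the rays $|\arg\lambda|=\pi-\omega$. So the largest angle for $N$ is $\frac\pi2-\omega$, and by Theorem~\ref{thm:main} the same is true for $A^B$.
\end{exa}

The second shows that Theorem~\ref{thm:rough} covers cases in which Poisson bounds fail.

\begin{exa}\label{exa:corner}
Take $\Omega$ and the harmonic function $h=r^{2/3}\sin(\frac23\varphi)$ from the introduction. The trace $Lh$ vanishes on the two radii, and on them $\partial_\nu h=-\frac23r^{-1/3}\in L^2$. Let $S(t)$ be the Dirichlet-to-Neumann semigroup on $L^2(\Gamma)$. Then $t^{-1}(S(t)Lh-Lh)\to-\partial_\nu h$ in $L^2(\Gamma)$ as $t\downarrow0$. A Poisson bound would dominate the kernel of $S(t)$ by $Ct|x-y|^{-2}$ for $t\le1$. This would make $\partial_\nu h$ bounded near the corner, which it is not.
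\end{exa}

\section{Conclusion}

The equivalence
\[
A^B\text{ analytic of angle }\alpha
\quad\iff\quad
A_0\text{ sectorial and }N\text{ analytic, both of angle }\alpha
\]
does not require $B$ to be defined on $D(A_0)$. The approximation property \eqref{eq:new} suffices. This property characterizes asymptotic decoupling in the sense of Proposition~\ref{prop:nec}, and $\eps_r\to0$ cannot be relaxed to smallness of $\eps_r$. For real elliptic operators on uniform domains with Ahlfors regular boundary it always holds. As a result, the optimal angle of analyticity on $\COq$ and $\rC(\partial\Omega)$ needs neither a smooth boundary nor continuous coefficients. Complex coefficients and diffusion along a rough boundary are not treated here.

\end{document}
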